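# Four algebras suffice: a short proof of Soncodi's theorem on classical modal logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soncodi proved that 24 replacements of the modal operator induce a group of automorphisms of the lattice of classical modal logics, isomorphic to $S_4$. We give a self-contained proof of about one page, with no normal forms, tables or case analysis. The key observation is that the 256 uniform replacements are exactly the $4^4$ self-maps of the set of two-element modal algebras. Separately, we identify Soncodi's extended group of order 31,104 as $S_3\wr S_4$, and we show that the lattice has infinitely many automorphisms.

## 1. The theorem

Formulas are built from variables using $0,1,\neg,\vee,\Diamond$, with the usual abbreviations. A *logic* is a set of formulas that contains the tautologies and is closed under modus ponens, uniform substitution and the rule

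$$\text{(RE)}\qquad\text{from }\varphi\leftrightarrow\psi\text{ infer }\Diamond\varphi\leftrightarrow\Diamond\psi .$$

Ordered by inclusion, the logics form the lattice $\mathrm{CExt}\,\mathbf E$, with least element $\mathbf E$. Write $\varphi\approx\psi$ if $\varphi\leftrightarrow\psi\in\mathbf E$. Every logic is closed under $\approx$.

Let $\rho(p)$ be a formula with no variable other than $p$. The translation $\varphi\mapsto\varphi*\rho$ fixes variables and constants, commutes with $\neg$ and $\vee$, and satisfies

$$(\Diamond\varphi)*\rho=\rho(\varphi*\rho).$$

The *product* of two formulas in $p$ is $\rho\sigma=\rho*\sigma$.

Put $\mathbf 2=\{0,1\}$. A *uniform replacement* is a formula

$$\rho_\eta=\eta(p,\Diamond p,\Diamond\neg p),$$

where $\eta\colon\mathbf 2^3\to\mathbf 2$ is a truth function, written as a Boolean formula. Let $R$ be the set of uniform replacements modulo $\approx$. Call $\rho\in R$ *prime* if $\rho\sigma\approx\sigma\rho\approx\Diamond p$ for some $\sigma\in R$. For a logic $L$, put

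$$F_\rho(L)=\{\psi:\ \psi\approx\varphi*\rho\text{ for some }\varphi\in L\}.$$

This is the image $L_\rho$ of [5], where equivalent formulas are identified.

**Theorem** (Soncodi [5, Theorems 11 and 15]). *The prime replacements form a group isomorphic to $S_4$. For each prime $\rho$, the map $F_\rho$ is a lattice automorphism of $\mathrm{CExt}\,\mathbf E$. These 24 automorphisms are distinct and form a group isomorphic to $S_4$.*

### Previous work

The only earlier proof I know is the original one [5]. It has two parts.

* To obtain automorphisms, it develops canonical forms for $\mathbf E$ and builds neighborhood models for their minterms. It then encodes each logic by a family of "characteristic minmatrices", and follows minterms, their orbits and derivations through a replacement.
* To identify the group, it lists 24 formulas and uses their composition table and a table of 96 Boolean identities. A brute-force search shows that no other replacement is invertible.

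The general tools used below are standard. Algebras with an arbitrary unary operation, and the four two-element ones in particular, appear in Makinson [3]; see also [2]. Translations of the form $\varphi*\rho$ are studied by Zolin [6]. Dvorkin [1, §§1, 7] records their algebraic reading and the fact that the preimage of a logic is a logic. For automorphisms of lattices of normal logics, see Kracht [4].

Soncodi already distinguishes his 24 replacements by how they permute the four formulas $\pm\Diamond1\wedge\pm\Diamond0$. Step 3 below is the algebraic form of that idea.

### What is new

The new observation is Step 2: *the whole monoid $R$ is the monoid of all self-maps of a four-element set*. This follows from one evident bijection. It gives the existence of the 24 primes, their inverses, their multiplication and the absence of other primes, without multiplying any two particular replacements. Step 1 replaces the theory of canonical forms by one induction.

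Section 2 is the entire proof and relies on no cited result. Section 3 recovers the explicit list of primes and the finite-depth statements of [5]. Section 4 answers two questions from [5, §6]; to my knowledge these answers are new.

## 2. The proof

An *algebra* is a pair $A=(B,f)$, where $B$ is a Boolean algebra, possibly trivial, and $f\colon B\to B$ is any function. Reading $\Diamond$ as $f$, each formula $\varphi$ defines a term function $\varphi^A$. Let $\operatorname{Log}A$ be the set of formulas *valid* in $A$, meaning that $\varphi^A$ is constantly $1$.

We recall the Lindenbaum–Tarski argument that *the logics are exactly the sets $\operatorname{Log}A$*. Tautologies are valid and the three rules preserve validity, so $\operatorname{Log}A$ is a logic. Conversely, let $L$ be a logic. The formulas modulo the relation $\varphi\leftrightarrow\psi\in L$ form a Boolean algebra with top element $L$, and $\Diamond$ is well defined on it by (RE). The values of $\varphi$ in this algebra are the classes of its substitution instances, so $\varphi$ is valid exactly when $\varphi\in L$.

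In particular, $\varphi\approx\psi$ if and only if $\varphi^A=\psi^A$ for every algebra $A$.

### Step 1. Replacements act on algebras, and hence on logics

For $A=(B,f)$ and any formula $\rho(p)$, put $\rho A=(B,\rho^A)$. Then

$$(\varphi*\rho)^A=\varphi^{\rho A}.\tag{1}$$

This is an induction on $\varphi$: the Boolean operations of $A$ and $\rho A$ agree, and at $\Diamond$ both sides apply $\rho^A$.

By (1), the operation $*$ respects $\approx$ in both arguments. Also $(\rho\sigma)^A=\rho^{\sigma A}$, that is, $(\rho\sigma)A=\rho(\sigma A)$. Hence

$$(\varphi*\rho)*\sigma\approx\varphi*(\rho\sigma),\tag{2}$$

since in any algebra $A$ both sides define $\varphi^{\rho(\sigma A)}$. So the formulas in $p$, modulo $\approx$, form a monoid $M$ with identity $\Diamond p$, and $M$ acts on algebras.

For a logic $L$, put $\rho L=\{\varphi:\varphi*\rho\in L\}$. By (1),

$$\rho(\operatorname{Log}A)=\operatorname{Log}(\rho A).\tag{3}$$

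Thus $\rho L$ is a logic, and $M$ acts on $\mathrm{CExt}\,\mathbf E$. The action preserves inclusion. Therefore each invertible $\rho$ acts as an order automorphism, and hence as a lattice automorphism.

For invertible $\rho$, (2) shows that $\psi\approx\varphi*\rho$ if and only if $\psi*\rho^{-1}\approx\varphi$. Therefore

$$F_\rho(L)=\rho^{-1}L.\tag{4}$$

### Step 2. $R$ is the monoid of all self-maps of a four-element set

The set $R$ is a submonoid of $M$, because $\rho_\eta\sigma=\eta(p,\sigma(p),\sigma(\neg p))$ and $\Diamond\neg\neg p\approx\Diamond p$.

Let $X$ be the set of the four functions $f\colon\mathbf 2\to\mathbf 2$, and identify $f$ with the algebra $(\mathbf 2,f)$. The action of Step 1 gives a monoid homomorphism $R\to X^X$, described by

$$(\rho_\eta f)(x)=\eta\bigl(x,f(x),f(\neg x)\bigr).\tag{5}$$

The map

$$X\times\mathbf 2\to\mathbf 2^3,\qquad (f,x)\mapsto\bigl(x,f(x),f(\neg x)\bigr)$$

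is a bijection, since $f$ is specified by choosing its values at $x$ and $\neg x$. So for every map $\pi\colon X\to X$ there is exactly one truth function $\eta$ with

$$\eta\bigl(x,f(x),f(\neg x)\bigr)=(\pi f)(x)\qquad\text{for all }f\in X,\ x\in\mathbf 2.$$

By (5), the homomorphism $R\to X^X$ is therefore an isomorphism. The primes are the invertible elements of $R$, so they form a group isomorphic to $\operatorname{Sym}(X)\cong S_4$.

### Step 3. The action on logics is faithful

The four algebras in $X$ have distinct logics, since for $x\in\{0,1\}$ the formula $\Diamond x$ is valid in $f$ exactly when $f(x)=1$. By (3), a prime permutes these four logics as it permutes $X$. By Step 2, distinct primes therefore act as distinct automorphisms. By (4), these automorphisms are exactly the maps $F_\rho$ with $\rho$ prime. This proves the Theorem. ∎

## 3. The explicit list and the finite-depth statements

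Nothing in this section or the next is needed for the Theorem.

### The 24 formulas

Identify $f\in X$ with $(a,b)=(f(1),f(0))\in\mathbb F_2^2$. By (5), $\rho_\eta$ acts as

$$(a,b)\mapsto\bigl(\eta(1,a,b),\ \eta(0,b,a)\bigr).\tag{6}$$

The first six formulas in [5, Table 2] act as follows.

| Formula | Image of $(a,b)$ |
|---|---|
| $\Diamond p$ | $(a,\ b)$ |
| $\Diamond p\leftrightarrow p$ | $(a,\ b+1)$ |
| $\Diamond p\leftrightarrow(p\vee\Diamond\neg p)$ | $(a,\ a+b+1)$ |
| $\Diamond p\leftrightarrow(p\vee\neg\Diamond\neg p)$ | $(a,\ a+b)$ |
| $\Diamond p\leftrightarrow(\neg p\vee\Diamond\neg p)$ | $(a+b+1,\ b)$ |
| $\Diamond p\leftrightarrow(\neg p\vee\neg\Diamond\neg p)$ | $(a+b,\ b)$ |

The other eighteen are obtained by negating the formula, interchanging $\Diamond p$ with $\Diamond\neg p$, or both. Negation adds $(1,1)$ to the output, so each of the three linear parts above occurs with all four constant terms. The interchange swaps the inputs $a$ and $b$, which gives the other three invertible linear parts. We obtain the 24 affine permutations of $\mathbb F_2^2$. By Step 2, Soncodi's list is exactly the set of primes.

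### Finite depth

Let $B_{v,d}$ be the finite Boolean algebra of $\approx$-classes of formulas in $p_1,\dots,p_v$ of modal depth at most $d$. Let $\rho$ be prime. The map $\varphi\mapsto\varphi*\rho$ preserves the Boolean operations, adds no variables and does not increase depth. By (2) it is an automorphism of $B_{v,d}$, so it permutes the atoms, or minterms. It commutes with nonmodal substitutions, so it also permutes the orbits of atoms under the invertible ones.

It maps $L\cap B_{v,d}$ onto $F_\rho(L)\cap B_{v,d}$, and hence maps the least element of the first set to that of the second. These least elements are the characteristic minmatrices of [5]. The same holds for $\rho^{-1}$, so we obtain an automorphism of their lattice. This recovers Theorem 12, Corollary 13 and Theorem 14 of [5].

## 4. More automorphisms

Soncodi [5, §6] asks whether his 24 automorphisms are the only ones. He also considers the *extended replacements*

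$$\chi=\eta(p,\Diamond p,\Diamond\neg p,\Diamond1,\Diamond0),\qquad \eta\colon\mathbf 2^5\to\mathbf 2.$$

These form a submonoid of $M$, for the same reason as $R$. He finds by computer that 31,104 of them are invertible, and leaves their group unidentified. Step 1 applies to all of $M$, so we can use it for both questions.

**Proposition 1.** *The invertible extended replacements form a group isomorphic to $S_3\wr S_4=(S_3)^4\rtimes S_4$. This group acts faithfully on $\mathrm{CExt}\,\mathbf E$ by lattice automorphisms.*

*Proof.* Regard $X$ as the set of pairs of truth values. Fixing the last two arguments of $\eta$ to be $c\in X$ gives a uniform replacement, and hence a map $g_c\colon X\to X$. By Step 2, choosing $\eta$ is the same as choosing an arbitrary family $(g_c)_{c\in X}$.

Consider an algebra $A=(\mathbf 2^W,f)$. For $w\in W$ and $u\in\mathbf 2^W$ with $u_w=1$, put

$$s_A(w,u)=\bigl(f(u)_w,\ f(\neg u)_w\bigr)\in X.$$

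Each bit of the table of $f$ occurs exactly once among these pairs, so they can be prescribed arbitrarily. Computing in coordinate $w$ and using (6), we get

$$s_{\chi A}(w,u)=g_c\bigl(s_A(w,u)\bigr),\qquad\text{where } c=s_A(w,1).\tag{7}$$

Thus $\chi$ transforms the pair $\bigl(s_A(w,1),s_A(w,u)\bigr)$ by the map

$$\widehat\chi(c,t)=\bigl(g_c(c),\ g_c(t)\bigr).$$

Every pair $(c,t)\in X\times X$ occurs for some $A,w,u$. Hence $\chi\mapsto\widehat\chi$ is a well-defined monoid homomorphism. It is injective because $\widehat\chi$ determines every $g_c$. Its image consists of all self-maps of $X\times X$ that send each row $\{c\}\times X$ into a row and send the diagonal into itself.

The invertible elements of this finite monoid are its bijections. Such a bijection is given by a permutation of the four rows and, for each row, a bijection from its three off-diagonal points to those of its image. This is the group $S_3\wr S_4$, of order $6^4\cdot24=31{,}104$.

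For faithfulness, suppose that $\chi$ fixes every logic. It sends the two-element algebra $c$ to $g_c(c)$, so $g_c(c)=c$ for all $c$, by Step 3. Now fix $c=(c_1,c_2)$ and $t=(t_1,t_2)$ in $X$. Take $W=\{w,w'\}$, let $u$ be the indicator of $w$, and choose $A$ with

$$s_A(w,1)=c,\qquad s_A(w',1)\ne c,\qquad s_A(w,u)=t.$$

By (7), each of $\Diamond1$ and $\Diamond0$ has the same value in $A$ as in $\chi A$. So the formula $\delta=(\Diamond1\leftrightarrow c_1)\wedge(\Diamond0\leftrightarrow c_2)$ has value $u$ in both algebras. The formula

$$\delta\to\bigl((\Diamond\delta\leftrightarrow t_1)\wedge(\Diamond\neg\delta\leftrightarrow t_2)\bigr)$$

is valid in $A$. It is then valid in $\chi A$, since $\operatorname{Log}(\chi A)=\operatorname{Log}A$ by (3). By (7), this says that $g_c(t)=t$. Hence $\widehat\chi$ is the identity, and $\chi\approx\Diamond p$. ∎

**Proposition 2.** *The lattice $\mathrm{CExt}\,\mathbf E$ has infinitely many automorphisms.*

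*Proof.* Put $\alpha_0=0$ and $\alpha_{i+1}=\Diamond\alpha_i$. For $n\ge0$ define

$$\kappa_n=\bigwedge_{i<n}(\Diamond\alpha_i\leftrightarrow\Diamond\neg\alpha_i),\qquad
\tau_n(p)=(\kappa_n\wedge\Diamond\neg p)\vee(\neg\kappa_n\wedge\Diamond p).$$

For $i<n$, the definition of $\kappa_n$ gives $\tau_n(\alpha_i)\approx\Diamond\alpha_i$ and $\tau_n(\neg\alpha_i)\approx\Diamond\neg\alpha_i$. By induction, $\alpha_i*\tau_n\approx\alpha_i$ for all $i\le n$, and it follows that $\kappa_n*\tau_n\approx\kappa_n$. Therefore

$$\tau_n\tau_n\approx\bigl(\kappa_n\wedge\tau_n(\neg p)\bigr)\vee\bigl(\neg\kappa_n\wedge\tau_n(p)\bigr)\approx\Diamond p.$$

By Step 1, each $\tau_n$ acts as an automorphism.

To distinguish these automorphisms, fix $n$. Choose a Boolean algebra $B$ with elements $a_0=0,a_1,\dots,a_n$ that, together with their complements, are pairwise distinct. Choose $f\colon B\to B$ with

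$$f(a_i)=f(\neg a_i)=a_{i+1}\quad(i<n),\qquad f(a_n)=1,\qquad f(\neg a_n)=0.$$

In $A=(B,f)$, the formula $\alpha_i$ has value $a_i$ for $i\le n$, and $\kappa_n$ has value $1$. So $\alpha_{n+1}*\tau_n\approx\tau_n(\alpha_n)$ has value $f(\neg a_n)=0$. For $m>n$, however, $\alpha_{n+1}*\tau_m\approx\alpha_{n+1}$ has value $f(a_n)=1$. Hence $\tau_n(\operatorname{Log}A)\ne\tau_m(\operatorname{Log}A)$ for all $m>n$. ∎
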